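\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{convention}{Convention}

\numberwithin{equation}{section}

\subjclass[2020]{16T25, 20F36, 60J27, 60B15}
\keywords{Yang--Baxter equation, set-theoretic solution, Hurwitz action, rack, spectral gap, cutoff}

\begin{document}

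\title[Spectral gap and cutoff for braid group orbits]
{On the spectral gap and cutoff for the braid group orbits of a finite set-theoretic solution of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite bijective non-degenerate set-theoretic solution $(X,r)$ of the Yang--Baxter equation defines an action
of the braid group $B_n$ on $X^n$. The Hurwitz action on tuples in a finite group is a special case. We study
the random walk given by the standard generators on an arbitrary orbit, and prove that the bottom of its
spectrum is that of the adjacent transposition shuffle on the colours (conjugacy classes) of the letters.

It follows that the spectral gap is always at least $c/n^2$, with $c>0$ depending only on $(X,r)$. If there are at
least two colours, the gap is exactly $2-2\cos(\pi/n)$ once each colour occurs more than a constant number of
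times, and the walk has cutoff at time $n^2\log n/(2\pi^2)$ when each colour has positive density. This extends
Aldous' spectral gap identity on the path and Lacoin's cutoff theorem from symmetric groups to braid groups.
With one colour the gap is at least $c/n$, and this is its true order for simple branched covers of any fixed
degree at least five.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a finite set and let $r\colon X^2\to X^2$ be a bijection. Write $r_p$ for the map $r$ applied to the
coordinates $p$ and $p+1$ of $X^n$. If $r_1r_2r_1=r_2r_1r_2$, then $(X,r)$ is called a set-theoretic solution of
the Yang--Baxter equation, and the maps $r_1,\dotsc,r_{n-1}$ define an action of the braid group $B_n$ on $X^n$.
The orbits are the elements of length $n$ of the structure monoid of $(X,r)$. The oldest example is
$r(x,y)=(xyx^{-1},x)$ on a finite group. Its orbits correspond to the connected components of Hurwitz spaces of
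branched covers.

Much is known about which words lie in the same orbit. The case of transpositions goes back to Clebsch and
Hurwitz \cite{Hur}. For general groups, the theorem of Conway and Parker describes the orbits in which every
conjugacy class occurs many times (see \cite{FV,EVW,Wood}). For non-degenerate solutions the structure monoid
has been analysed in \cite{JKV,CJKVV}, and the number of orbits of a quandle is used in \cite{DaS} to count
colourings of random links. None of these results says how well connected an orbit is. To measure this,
consider the continuous time random walk in which every $r_p$ and every $r_p^{-1}$ is applied at rate $1/2$.
Its Laplacian is
\[\Delta f=\sum_{p=1}^{n-1}\Bigl(f-\tfrac12 f\circ r_p-\tfrac12 f\circ r_p^{-1}\Bigr).\]
The problem is to find the spectral gap and the mixing time of this walk on an orbit, for a fixed solution and
growing $n$.

For the flip $r(x,y)=(y,x)$ one obtains the adjacent transposition shuffle. Its gap is $2-2\cos(\pi/n)$, the same
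as for a single particle on a path. This was shown by Bacher \cite{Bac}, and it is a case of Aldous' conjecture,
proved in general by Caputo, Liggett and Richthammer \cite{CLR}. Lacoin \cite{Lac} proved that the shuffle has
cutoff at time $n^2\log n/(2\pi^2)$, as predicted by Wilson \cite{Wil}. These theorems cover all involutive
non-degenerate solutions, for which the action of $B_n$ is conjugate to that of the flip. Related Markov
processes built from involutive solutions are studied in \cite{DPR}. Aldous' identity has since been extended to
wreath products \cite{Cesi,LePu,Zhu}, and Peres, Tanaka and Zhai \cite{PTZ} proved cutoff for the product
replacement walk on tuples in a fixed finite group. For non-involutive solutions, we are not aware of any earlier
determination of the order of the gap, even for the Hurwitz action on transpositions. The new difficulty is that
a letter changes only when it is crossed by a letter acting non-trivially on it. Long stretches of a word may be
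frozen, and the letters able to unfreeze them may be few and far apart.

In this paper we treat all finite bijective non-degenerate solutions and all their orbits. The letters of an
orbit come in finitely many colours. For the Hurwitz action these are their conjugacy classes in the group that
they generate. Let $m$ be the number of letters of the rarest colour. The colours alone perform the adjacent
transposition shuffle, and our main result (Theorem~\ref{main}) says that every other eigenvalue of $\Delta$ is at
least $cm/n^2$, where $c>0$ depends only on $(X,r)$. So with two or more colours the gap has order $n^{-2}$, and
it equals $2-2\cos(\pi/n)$ as soon as $m$ exceeds a constant (Theorem~\ref{gapthm}). If moreover $m$ is much
larger than $n/\log n$, the walk has cutoff at time $n^2\log n/(2\pi^2)$ (Theorem~\ref{cutoff}). With one colour
the gap is at least $c/n$. This cannot be improved in general: we show that the gap has order exactly $1/n$ on the
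transitive factorizations of the identity into transpositions in a fixed symmetric group of degree at least five.
We do not estimate the constant $c$.

The proof compares the walk with long moves by the path method of Diaconis and Saloff-Coste \cite{DSC}. Changing
the letters one at a time would lose a factor $n$, and so could moving several rare letters together. We
therefore use only moves in which a single strand travels along the word and changes many letters on its way,
much like the walker in a lamplighter chain \cite{PR}. The algebraic input is that every long word is divisible
by a central power of a letter, and that cancellation holds beyond such powers. This is the mechanism behind the
Conway--Parker theorem and behind the cancellative components of structure monoids in \cite{JKV,CJKVV}.

In Section~\ref{sec1} we pass to racks, define colours and prove the cancellation lemma. In Section~\ref{sec2} we
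separate the colours from the remaining data and estimate the cost of moving one strand. Section~\ref{sec3}
contains the proof of the main inequality. In Section~\ref{sec4} we deduce the results on the gap and on cutoff,
and give examples.

\section{Preliminaries}\label{sec1}

Write $r(x,y)=(\lambda_x(y),\rho_y(x))$. The solution is non-degenerate if all the maps $\lambda_x$ and $\rho_y$
are bijective.

\begin{convention}
	All solutions are finite, bijective and non-degenerate. A quantity is called bounded if it has an upper
	bound depending only on $(X,r)$, and $C$ denotes a bounded number that may change from line to line.
\end{convention}

Put $\psi_y(x)=\lambda_y(\rho_{\lambda_x^{-1}(y)}(x))$. It is known \cite{Sol,LV} that $s(x,y)=(y,\psi_y(x))$ is
again a solution, and that the bijection
\[(x_1,\dotsc,x_n)\mapsto(x_1,\lambda_{x_1}(x_2),\dotsc,\lambda_{x_1}\dotsm\lambda_{x_{n-1}}(x_n))\]
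conjugates $r_p$ to $s_p$ for all $p$. As $\Delta$ does not distinguish a solution from its inverse, we may replace
$r$ by $\sigma=s^{-1}$. Thus, with $\varphi_x=\psi_x^{-1}$, we work from now on with
\[\sigma(x,y)=(\varphi_x(y),x),\qquad\sigma^{-1}(x,y)=(y,\varphi_y^{-1}(x)).\]
The braid relation becomes $\varphi_x\varphi_y=\varphi_{\varphi_x(y)}\varphi_x$, that is, $X$ is a rack.

We view the letters of a word as carried by the strands of a braid. In $\sigma_p$ the left strand passes over the
right one, and in $\sigma_p^{-1}$ the right strand passes over the left one. The upper letter $x$ does not change.
The lower letter is transformed by $\varphi_x$ if $x$ moves to the right, and by $\varphi_x^{-1}$ if $x$ moves to
the left. For a word $u=u_1\dotsm u_\ell$ put
\[P(u)=\varphi_{u_1}\dotsm\varphi_{u_\ell}.\]
This product is invariant under braids. A letter $x$ passing under $u$ becomes $P(u)^{-1}(x)$ if it moves to the
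right, and $P(u)(x)$ if it moves to the left.

Fix $n\geq2$ and an orbit $\Omega\subseteq X^n$. The group generated by $\varphi_{\omega_1},\dotsc,\varphi_{\omega_n}$
is the same for all $\omega\in\Omega$. The union of the orbits of the letters $\omega_p$ under this group is a
subrack. There are only finitely many subracks, so we may replace $X$ by this one. Then
$G=\langle\varphi_x:x\in X\rangle\subseteq\Sym(X)$ acts on $X$ by rack automorphisms, and every word of $\Omega$ is
\emph{generating}, which means that the maps $\varphi_x$ of its letters generate $G$.

The $G$-orbits $X_1,\dotsc,X_k$ on $X$ are the \emph{colours} of $\Omega$. Each strand keeps its colour. Hence every
word of $\Omega$ has the same number $n_j\geq1$ of letters of colour $j$, and we put
\[m=\min(n_1,\dotsc,n_k).\]
Let $\WW$ be the set of words in $\{1,\dotsc,k\}$ in which $j$ occurs $n_j$ times. Taking colours gives a map
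$\Omega\to\WW$, under which $\sigma_p^{\pm1}$ becomes the transposition $(p,p+1)$.

We give $\Omega$ the uniform probability measure. The operator $\Delta$ is self-adjoint on $\ell^2(\Omega)$, with
Dirichlet form
\[\EE(f)=\langle f,\Delta f\rangle=\frac12\sum_{p=1}^{n-1}\|f\circ\sigma_p-f\|^2.\]
Its least non-zero eigenvalue is denoted by $\gap(\Omega)$. Let $V\subseteq\ell^2(\Omega)$ be the space of functions
that depend only on the colour word. Both $V$ and $V^\perp$ are invariant under $\Delta$, and on $V$ we obtain
the Laplacian of the adjacent transposition shuffle on $\WW$.

For $0<\varepsilon<1$, the mixing time $t_{\mathrm{mix}}(\varepsilon)$ is the first time at which the total variation
distance to the uniform measure is at most $\varepsilon$ from every starting point. We shall use the following facts,
from \cite{Bac,CLR} and \cite[Theorems~2.2 and~2.4]{Lac} respectively.

\begin{theorem}\label{known}
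	Let each adjacent transposition of $\{1,\dotsc,n\}$ be applied at rate $1$.
	\begin{enumerate}
		\item The resulting walk on $\Sym(n)$ has spectral gap $2-2\cos(\pi/n)$.
		\item For each $\varepsilon$, this walk has $t_{\mathrm{mix}}(\varepsilon)\sim n^2\log n/(2\pi^2)$. The walk on
		subsets of size $m\leq n/2$ has $t_{\mathrm{mix}}(\varepsilon)\sim n^2\log m/(2\pi^2)$, provided $m\to\infty$.
	\end{enumerate}
\end{theorem}

Put $d=|G|$. A \emph{cluster} is a word $x^d$ consisting of $d$ equal letters. Since $P(x^d)=1$, a cluster does not
change the letters it passes over. For $\gamma\in G$, let $\theta_\gamma$ be the operation on words that replaces an
initial cluster $x^d$ by $\gamma(x)^d$ and fixes the words not beginning with a cluster. For $\ell\geq d$, let
$\Gamma_{j,\ell}\subseteq\Sym(X_j^\ell)$ be generated by $\sigma_1,\dotsc,\sigma_{\ell-1}$ and all $\theta_\gamma$. This
group preserves $P(u)$.

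The next lemma is a variant of the stabilization arguments in \cite{FV,EVW,JKV,CJKVV}.

\begin{lemma}\label{cancel}
	For each colour $j$ there are a group $Q_j$, on which $G$ acts by automorphisms, and a $G$-equivariant monoid
	homomorphism $u\mapsto[u]$ from the words on $X_j$ to $Q_j$, with the following properties. Word length
	induces a homomorphism $Q_j\to\Z$ whose fibres $Q_j(\ell)$ have bounded size, and there is a bounded $L\geq d$
	such that for all $\ell\geq L$:
	\begin{enumerate}
		\item two words $u,v\in X_j^\ell$ are in the same $\Gamma_{j,\ell}$-orbit if and only if $[u]=[v]$;
		\item for uniformly random $u\in X_j^\ell$, each value of $[u]$ in $Q_j(\ell)$ has probability between
		$0.99/|Q_j(\ell)|$ and $1.01/|Q_j(\ell)|$.
	\end{enumerate}
	\begin{proof}
		Let $S$ be the monoid with generators $X_j$ and relations $xy=\varphi_x(y)x$ and $x^d=y^d$, and let $S(\ell)$
		be the finite set of its elements of length $\ell$. A cluster can be moved to the beginning of a word and
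		back without changing the other letters. So for $\ell\geq d$ the elements of $S(\ell)$ are the
		$\Gamma_{j,\ell}$-orbits.

		The element $z=x^d$ is central in $S$. A word of length greater than $(d-1)|X_j|$ contains $d$ equal letters.
		Moving them to the left over the other letters shows that it is divisible by $z$. Hence multiplication by
		$z$ maps $S(\ell)$ onto $S(\ell+d)$ for large $\ell$, and therefore bijectively for all $\ell$ from some
		$L_0\geq d$ on. Let $Q_j=S[z^{-1}]$. This is a group, because $x^{-1}=x^{d-1}z^{-1}$, and the map
		$S(\ell)\to Q_j(\ell)$ is bijective for $\ell\geq L_0$. The relations are $G$-invariant, so $G$ acts on $Q_j$.
		This proves (1).

		The law of $[u]$ for words of length $L_0$ dominates a positive multiple of the uniform law on $Q_j(L_0)$.
		Appending $L_0$ random letters therefore reduces the distance to the uniform law by a fixed factor, and (2)
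		holds for large $L$. Only finitely many subracks and colours occur, so all these constants are bounded.
	\end{proof}
\end{lemma}

\section{Sorted words and sweeps}\label{sec2}

In this section we split $\Omega$ as a product of $\WW$ and a set $F$, and we show that certain long moves on $F$ are
controlled by $\EE$.

Assign to the positions of a word $\omega\in X^n$ arbitrary \emph{levels} $v_1,\dotsc,v_n\in\{1,\dotsc,k\}$. Put
\[\widetilde\omega_p=\Bigl(\prod_{q<p,\ v_q>v_p}\varphi_{\omega_q}\Bigr)(\omega_p),\]
with the factors in increasing order of $q$. The letters $\widetilde\omega_p$ with $v_p=j$, read from left to right, form
a word $\eta_j$, called \emph{line} $j$. Its first letter is its \emph{head}. We call $\eta=\eta_1\eta_2\dotsm\eta_k$
the \emph{sorting} of $\omega$ with respect to $v$.

\begin{lemma}\label{sorting}
	The following properties hold.
	\begin{enumerate}
		\item Suppose $v_p\ne v_{p+1}$. If the strands at $p$ and $p+1$ are crossed, with the one of higher level on top,
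		and keep their levels, then $\eta$ does not change.
		\item Suppose $v_p=v_{p+1}=i$. Then $\sigma_p^{\pm1}$ acts on $\eta$ as $\sigma^{\pm1}$ on the two corresponding
		letters of line $i$.
		\item If $v_1$ is changed from $j$ to $i$, then in $\eta$ the head of line $j$ passes over the intervening
		letters and becomes the head of line $i$.
	\end{enumerate}
	\begin{proof}
		(1) The two cases are inverse to each other, so let $v_p>v_{p+1}$. The letters $x,y$ at $p,p+1$ become
		$\varphi_x(y),x$, and the formula gives the same value as before on both strands. The factor that these two
		positions contribute to a later letter is $1$, $\varphi_x$ or $\varphi_x\varphi_y=\varphi_{\varphi_x(y)}\varphi_x$,
		both before and after the crossing.

		(2) The two letters are transformed by the same automorphism of $X$, and the factor they contribute to a later
		letter is $1$ or $\varphi_x\varphi_y$.

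		(3) Let $g=\omega_1=\widetilde\omega_1$. If $i>j$, the other letters of levels $j,\dotsc,i-1$ acquire the factor
		$\varphi_g$. If $i<j$, the letters of levels $i,\dotsc,j-1$ lose it. This is the effect of $g$ passing over them.
	\end{proof}
\end{lemma}

A word is \emph{sorted} if its colour word is $1^{n_1}2^{n_2}\dotsm k^{n_k}$. Let $F$ be the set of sorted words in
$\Omega$. Take the colours as levels. The crossings in Lemma~\ref{sorting}(1) are reversible and can produce any colour
word, and a sorted word is its own sorting. Hence the colour word and the sorting give a bijection
\[\Omega\to\WW\times F,\qquad\omega\mapsto(w,\eta).\]
We write functions on $\Omega$ as $f(w,\eta)$.

\begin{definition}
	Let $i,j$ be colours. Put $N=n_i$ if $i\ne j$, and $N=n_i-1$ if $i=j$. A \emph{sweep from line $j$ to line $i$} is a
	map $T$ from a subset of $F$ to $F$ that acts as follows.
	\begin{enumerate}
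		\item The head of line $j$, called the \emph{carrier}, passes over the intervening letters and becomes the head
		of line $i$.
		\item On this line of $N+1$ letters one applies successively
		\[\sigma_1^{a_1},\dotsc,\sigma_N^{a_N},\ \sigma_N^{b_N},\dotsc,\sigma_1^{b_1}.\]
		The exponents lie in $\{1,-1\}$ if $i\ne j$, and in $\{1,0,-1\}$ if $i=j$. They may depend on the initial word.
		\item The head of line $i$ passes over the intervening letters and becomes the head of line $j$.
	\end{enumerate}
	For $0\leq s\leq2N$, the word at \emph{stage} $s$ is the one reached after $s$ of the operations in (2). The sweep
	is \emph{$K$-tame} if, for each $s$, at most $K$ initial words give the same word at stage $s$.
\end{definition}

A sweep whose exponents do not depend on the initial word is $1$-tame.

\begin{proposition}\label{sweepcost}
	If $T$ is a $K$-tame sweep from line $j$, then for every real function $f$ on $\Omega$,
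	\[\frac1{|\Omega|}\sum_{w,\eta}\bigl(f(w,T\eta)-f(w,\eta)\bigr)^2\leq64K\,\frac{n^2}{n_j}\,\EE(f),\]
	where $w$ runs over $\WW$ and $\eta$ over the domain of $T$.
	\begin{proof}
		For each of the $n_j$ positions $q$ with $w_q=j$ we construct a path in $\Omega$ from $(w,\eta)$ to $(w,T\eta)$.
		One position is marked, initially $q$. The mark moves in four phases: from $q$ to $1$, from $1$ to $n$, from
		$n$ to $1$, and from $1$ to $q$. Unmarked letters have their colours as levels. The marked letter has level $j$
		in the first and last phases, and level $i$ in the two middle ones.

		When the mark moves past a letter of a different level, we make the crossing of Lemma~\ref{sorting}(1). When it
		moves past a letter of the same level, we do the following. In the first and last phases we only shift the mark
		and leave the word as it is. In the middle phases we apply $\sigma^{a_t}$, respectively $\sigma^{b_t}$, if this
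		letter is the $t$-th unmarked letter of level $i$.

		At all times the colour word is obtained from $w$ by deleting the entry at $q$ and inserting $j$ at the marked
		position. By Lemma~\ref{sorting}, the sorting with respect to the current levels is $\eta$ in the first phase,
		runs through the stages of $T$ in the middle phases, and is $T\eta$ in the last phase. So the path ends at
		$(w,T\eta)$, and it has at most $4n$ steps.

		Suppose that the phase, the marked position and the current word $\omega$ are given. They determine the current
		levels, the stage, and the word $w$ with its $q$-th entry deleted. So there are at most $K$ possibilities for
		$\eta$ and at most $n$ for the pair $(w,q)$. The next step is either trivial or one of $\sigma_p^{\pm1}$, where $p$
		is determined by the phase and the marked position. Apply the Cauchy--Schwarz inequality along each path and
		sum over $w,\eta,q$. This gives
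		\[n_j\sum_{w,\eta}\bigl(f(w,T\eta)-f(w,\eta)\bigr)^2
		\leq4n\cdot4\cdot Kn\sum_{p,\omega,\pm}\bigl(f(\sigma_p^{\pm1}\omega)-f(\omega)\bigr)^2.\]
		The last sum equals $4|\Omega|\EE(f)$.
	\end{proof}
\end{proposition}

From now on we fix a real function $f$ on $\Omega$ and put
\[D=\frac{n^2}{m}\,\EE(f),\qquad h(\eta)=f(\,\cdot\,,\eta)\in\ell^2(\WW),\]
where $\WW$ has the uniform probability measure. For a map $T$ from a subset of $F$ to $F$, let
\[\cost(T)=\frac1{|F|}\sum_\eta\|h(T\eta)-h(\eta)\|^2,\]
the sum being over the domain of $T$. We call $T$ \emph{cheap} if its fibres have bounded size and $\cost(T)\leq CD$.
For a family of maps, the bounds are understood to be uniform in the family.

By Proposition~\ref{sweepcost}, a $K$-tame sweep with bounded $K$ is cheap. Restrictions of cheap maps and inverses of
cheap bijections are cheap. If the fibres of $T_1$ have size at most $K$, then
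$\cost(T_2T_1)\leq2\cost(T_1)+2K\cost(T_2)$. So a composition of boundedly many cheap maps is cheap. Finally, a map is
cheap if its domain is a union of boundedly many sets, on each of which it is cheap.

\begin{corollary}\label{basic}
	The following braids act on $F$ as cheap maps:
	\begin{enumerate}
		\item any product of generators $\sigma_p^{\pm1}$ acting on pairwise disjoint pairs of letters within one line;
		\item any braid in which the head of a line travels monotonically to one end of the word and monotonically
		back, each crossing being prescribed as over or under.
	\end{enumerate}
	\begin{proof}
		The braids in (1) are sweeps with $i=j$ and all $b_t=0$. For (2), cut the journey at the boundaries between lines.
		At each cut, let the strand go home over all letters and come back to the cut over all letters. This does not
		change the braid. It is now a product of at most $2k$ braids, in each of which all under-crossings occur during
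		one passage along one line. Each of these is a sweep with fixed exponents, in which the carrier goes over all
		letters during the opposite passage.
	\end{proof}
\end{corollary}

\section{The Poincar\'e inequality}\label{sec3}

Our aim is to bound the variance of $h$ on $F$ by $CD$. We first bring the beginning of each line into a standard form.
We then use these letters as carriers to resample the rest of the word. What remains is a connected graph of bounded size.

Let $L$ be as in Lemma~\ref{cancel} and put $R=d|X|^2+|X|+2L+1$. Line $j$ is \emph{long} if $n_j\geq R$, and
\emph{short} otherwise. The \emph{type} $\kappa(\eta)$ of a sorted word $\eta$ consists of its short lines together with
the elements $[\eta_j]\in Q_j(n_j)$ for its long lines. The number of types is bounded.

\begin{lemma}\label{theta}
	Let line $j$ be long. Let $F_j$ be the set of $\eta\in F$ such that $\eta_j$ begins with a cluster and the other $n-d$
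	letters of $\eta$ form a generating word. For each $\gamma\in G$, applying $\theta_\gamma$ to line $j$ is a cheap
	permutation of $F_j$.
	\begin{proof}
		Let $U$ be the set of the first $d$ positions of line $j$, and let $S$ be a set of positions lying on one side of
		$U$. Let $\beta_S$ be the pure braid in which the strands of $U$ travel together to that end of the word, under the
		letters in $S$ and over the others, and then return over all letters. On $F_j$ this braid changes only the
		cluster. It acts as $\theta_{\gamma_S}$, where $\gamma_S=P(\eta_S)^{-1}$ for the right side and $\gamma_S=P(\eta_S)$
		for the left side, and $\eta_S$ is the subword at $S$.

		We claim that $\beta_S$ is cheap. Let the strands of $U$ set out one after another, beginning with the one nearest
		to the chosen end. After the first strand has arrived, it only passes over other strands. So, without changing
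		the braid, it may return at once, and the later strands then pass under it on their way out and back. From then
		on it is stationary and lies above all other strands, so the argument can be repeated for these. Thus $\beta_S$
		is a product of $d$ braids, each moving one strand of $U$ monotonically to the end and back. Each factor is
		conjugate, by a braid of bounded length on $U$, to a braid as in Corollary~\ref{basic}(2). This proves the claim.

		We now use the random subproduct argument of \cite{BCFLS}. Choose a side by a fair coin, and put each position on
		that side into $S$ independently with probability $1/2$. Let $\eta\in F_j$ and let $H$ be a proper subgroup of $G$.
		Some letter $y$ outside $U$ has $\varphi_y\notin H$. On a side containing such a letter, consider the last one.
		Whatever the other choices are, at most one of the two choices at this position gives $P(\eta_S)\in H$. So
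		$\gamma_S\notin H$ with probability at least $1/4$. Consequently the set
		\[\Lambda(\eta)=\{\gamma\in G:\Pr(\gamma_S=\gamma)\geq1/(4|G|)\}\]
		generates $G$. It depends only on the letters outside $U$.

		On the set of $\eta\in F_j$ with $\gamma\in\Lambda(\eta)$, the map $\theta_\gamma$ takes values in $F_j$, and its
		cost is at most $4|G|$ times the average of $\cost(\beta_S)$. So it is cheap there. Every element of $G$ is a
		product of at most $|G|$ elements of $\Lambda(\eta)$, and there are boundedly many possibilities for
		$\Lambda(\eta)$. The result follows.
	\end{proof}
\end{lemma}

Fix an ordering of each $X_j$. A sorted word is \emph{standard} if each long line $j$ begins with the list of all elements
of $X_j$ in this order. These initial letters, together with the short lines, form the \emph{front} of the word. The
remaining part of a long line is its \emph{body}. The front has bounded length. For a standard word in $F$, the front is
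generating, because every letter of the word occurs in it.

\begin{lemma}\label{standard}
	There is a cheap map $\Psi\colon F\to F$ that preserves types and whose values are standard.
	\begin{proof}
		We treat the long lines one at a time. Among the first $R$ letters of line $j$, some letter $x$ occurs at least
		$d|X_j|+1$ times. Move these copies to the left over the other letters. The line then begins with $|X_j|$ clusters
		$x^d$, followed by one more $x$. Bring each cluster in turn to the head of the line and apply Lemma~\ref{theta},
		so as to obtain one cluster $y^d$ for every $y\in X_j$. The extra copy of $x$ ensures that the letters outside
		the initial cluster remain generating. Arrange the clusters in the fixed order. Finally, going from left to right,
		move one letter of each cluster over the preceding letters to its place in the list.

		We have used boundedly many cheap operations, selected according to the first $R$ letters of the line. None of
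		them changes $[\eta_j]$ or any other line.
	\end{proof}
\end{lemma}

Cut each body into consecutive segments $s_1,\dotsc,s_\tau$ with lengths in $[L,2L)$. We group the segments into
\emph{windows} in two ways:
\[s_1s_2,\ s_3s_4,\ \dotsc\qquad\text{and}\qquad s_1,\ s_2s_3,\ s_4s_5,\ \dotsc.\]
An unpaired last segment is a window by itself. Let $\Gamma^{(1)}$ and $\Gamma^{(2)}$ be the direct products of the groups
$\Gamma_{j,\ell}$ over all windows of the first and of the second kind, in all long lines. These groups act on the
standard words.

\begin{lemma}\label{windows}
	Every element of $\Gamma^{(1)}$ or $\Gamma^{(2)}$ is a cheap permutation of the set of standard words in $F$.
	\begin{proof}
		Only boundedly many groups $\Gamma_{j,\ell}$ occur, since $\ell<4L$. Hence there is a sequence of generators, of
		bounded length, such that each element of each of these groups is the product of a subsequence. It therefore
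		suffices to consider a map that applies one fixed generator in each window of some set $\mathcal A$ of windows of
		one line $i$. For a generator $\sigma_p$ this is Corollary~\ref{basic}(1). It remains to treat $\theta_\gamma$.

		Let $\eta\in F$ be standard. For a window $W$ of line $i$, let $P_W\in G$ be the value of $P$ on the part of $\eta_i$
		preceding $W$. Consider a position of the front, in line $j$ say, and let $g$ be its letter. Select some windows of
		line $i$ that begin with a cluster. Move $g$ to the head of its line over the preceding letters. Then perform the
		sweep from line $j$ to line $i$ in which the carrier goes over the selected clusters and under all other letters,
		and returns under all letters. Finally put the carrier back in its place, again passing over.

		Crossing a cluster does not change the carrier, whether it goes over or under. So the carrier returns as $g$.
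		The only net effect is that the selected cluster in $W$ is transformed by
		\begin{equation}\label{conj}
			P_W^{-1}\varphi_gP_W.
		\end{equation}
		Indeed, the carrier reaches $W$ as $P_W^{-1}(g)$ if $j<i$, and as $P_W^{-1}\varphi_g(g)$ if $j=i$. If $j>i$, then line
		$i$ is transformed by $\varphi_g^{-1}$ at the start and by $\varphi_g$ at the end, and this conjugation leaves
		\eqref{conj} unchanged. Note that the operation preserves the front, the value of $P$ on every window, and the set
		of windows that begin with a cluster.

		Let $g_1,\dotsc,g_e$ be the letters of the front, repeated $|G|$ times. As the front is generating, each element of
		$G$ is the product of a subsequence of $\varphi_{g_e},\dotsc,\varphi_{g_1}$. Fix one such expression for each
		possible front and each element of $G$. Perform the above operation with $g_1,\dotsc,g_e$ in turn. In the $t$-th
		operation, select $W$ if $W\in\mathcal A$, if $W$ begins with a cluster, and if $\varphi_{g_t}$ is used in the
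		expression for $P_W\gamma P_W^{-1}$. By \eqref{conj}, the total effect is $\theta_\gamma$ in each window of
		$\mathcal A$.

		We still have to check that each of these sweeps is $K$-tame with $K$ bounded. Consider a stage of the outward
		passage. Suppose that, besides the current word, we know the initial front and the initial content of the window
		being crossed, if there is one. There are boundedly many possibilities for these data. They allow us to undo the
		transfer of the carrier. The windows not yet reached are unchanged. For the windows already crossed, the value of
		$P$ and the presence of an initial cluster are unchanged. So we can recompute every $P_W$, find the selected
		windows, and undo \eqref{conj}. Thus the initial word is determined. A stage of the return passage is obtained
		from the last outward stage by a fixed braid, so the same bound holds there.
	\end{proof}
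\end{lemma}

For a type $\kappa$, let $B_\kappa$ be the set of all standard words of type $\kappa$.

\begin{lemma}\label{cells}
	If $\kappa$ is the type of an element of $F$, then $B_\kappa$ is a non-empty subset of $F$. If $h_\kappa$ denotes the
	mean of $h$ on $B_\kappa$, then
	\[\frac1{|F|}\sum_{\eta\in F}\|h(\eta)-h_{\kappa(\eta)}\|^2\leq CD.\]
	\begin{proof}
		For each body put $z_t=[s_1\dotsm s_t]$, where $0\leq t\leq\tau$. The elements $z_0$ and $z_\tau$ are fixed on
		$B_\kappa$. We call the other $z_t$, for all bodies, the coordinates. By Lemma~\ref{cancel}(1), the orbits of
		$\Gamma^{(1)}$ in $B_\kappa$ are obtained by fixing the even coordinates, and those of $\Gamma^{(2)}$ by fixing the odd
		ones. By Lemma~\ref{cancel}(2), all combinations of values of the right degrees occur. So the two groups together
		act transitively on $B_\kappa$. Lemmas~\ref{standard} and~\ref{windows} now give $\varnothing\ne B_\kappa\subseteq F$.

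		Let $E_1$ and $E_2$ be the averaging operators of $\Gamma^{(1)}$ and $\Gamma^{(2)}$ on $\ell^2(B_\kappa)$, and let $E$ be
		the mean over $B_\kappa$. We claim that $\|E_2E_1-E\|\leq1/4$. Given the coordinates of one parity, those of the other
		parity are independent. The conditional law of $z_t$ is proportional to
		$\mu(z_{t-1}^{-1}z_t)\,\mu'(z_t^{-1}z_{t+1})$, where $\mu$ and $\mu'$ are laws as in Lemma~\ref{cancel}(2). Any two
		conditional laws of $z_t$ are therefore within total variation distance $1/8$. Changing one given coordinate affects
		at most two of these laws. Hence $E_2$ sends a function of the even coordinates to a function of the odd ones, and
		divides its Lipschitz constant for the Hamming distance by at least $4$. The same holds for $E_1$ with the parities
		interchanged. So every non-constant eigenfunction of the positive operator $E_1E_2E_1$ has eigenvalue at most $1/16$
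		(compare \cite[Theorem~13.1]{LP}). This proves the claim.

		The claim also holds for functions with values in a Hilbert space. With $h_0=h-Eh$ it gives
		\[\tfrac34\|h_0\|\leq\|h_0-E_2E_1h_0\|\leq\|h-E_1h\|+\|h-E_2h\|.\]
		By convexity, $\|h-E_ah\|^2$ is at most the average of $\|h\circ T-h\|^2$ over $T\in\Gamma^{(a)}$. Summing over the
		types and using Lemma~\ref{windows}, we get the stated inequality with the sum restricted to standard words.
		The full inequality follows by passing from $\eta$ to $\Psi\eta$, since $\Psi$ is cheap and preserves types.
	\end{proof}
\end{lemma}

We can now prove the main result.

\begin{theorem}\label{main}
	Let $(X,r)$ be a finite bijective non-degenerate solution. There exists $c>0$ with the following property. For every
	$n\geq2$, every orbit $\Omega\subseteq X^n$, and every $f\in\ell^2(\Omega)$ orthogonal to the functions of the colour word,
	\[\langle f,\Delta f\rangle\geq c\,\frac{m}{n^2}\,\|f\|^2,\]
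	where $m$ is the number of letters of the rarest colour of $\Omega$.
	\begin{proof}
		We may take $f$ real. As $f\in V^\perp$, the mean of $h$ on $F$ is zero, and so $\|f\|^2$ is the variance of $h$. By
		Lemma~\ref{cells}, it suffices to show that
		\begin{equation}\label{means}
			\|h_\kappa-h_{\kappa'}\|^2\leq CD
		\end{equation}
		for any two types $\kappa,\kappa'$ occurring in $F$.

		First observe that a generating sorted word whose type occurs in $F$ itself belongs to $F$. Indeed,
		Lemma~\ref{standard}, applied to the orbit of this word, shows that this orbit contains a standard word of the same
		type. That word lies in $F$ by Lemma~\ref{cells}.

		For $i<j$, let $A_{ij}$ be the braid in which the head of line $i$ goes over the letters up to the head of line $j$,
		makes a full twist with it, and returns over the same letters. Two words of $F$ differ by a braid that preserves
		the set of positions of each line. Such a braid is a product of braids inside the lines and a pure braid. The pure
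		braid group is generated by the full twists of two strands joined by an arc lying above all other strands
		\cite{Artin}. Each of these generators either lies inside a line, or is conjugate to some $A_{ij}$ by braids inside
		the lines. Braids inside long lines preserve types. Hence the types occurring in $F$ form a connected graph, with
		edges $\{\kappa(\eta),\kappa(T\eta)\}$, where $\eta\in F$ and $T$ is some $A_{ij}$ or a generator $\sigma_p$ inside a
		short line. These maps $T$ are cheap by Corollary~\ref{basic}. As the graph has bounded size, it is enough to prove
		\eqref{means} for an edge, say $\kappa=\kappa(\eta)$ and $\kappa'=\kappa(T\eta)$.

		Let $Z$ be the set of sorted words of type $\kappa$ in which each long line $j$ consists of the head of $\eta_j$, then the
		list of all elements of $X_j$, and then arbitrary letters. These words are generating, so $Z\subseteq F$. By
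		Lemma~\ref{cancel}(2), $Z$ contains a proportion at least $1/C$ of all sorted words. In particular $|Z|\geq|F|/C$.

		Moreover, $\kappa(T\zeta)=\kappa'$ for all $\zeta\in Z$. This is clear for a generator inside a short line. The braid
		$A_{ij}$ replaces the two heads by letters determined by these heads. It transforms all letters between them by one
		element of $G$, also determined by the two heads, and it fixes the remaining letters. Since $G$ acts on the groups in
		Lemma~\ref{cancel}, the new type depends only on the old type and the heads.

		Therefore, for every $\zeta\in Z$,
		\[\|h_\kappa-h_{\kappa'}\|\leq\|h_{\kappa(\zeta)}-h(\zeta)\|+\|h(\zeta)-h(T\zeta)\|+\|h(T\zeta)-h_{\kappa(T\zeta)}\|.\]
		Square this and average over $Z$. Lemma~\ref{cells} and the cheapness of $T$ give \eqref{means}.
	\end{proof}
\end{theorem}

\section{Spectral gap and cutoff}\label{sec4}

Let $c$ be as in Theorem~\ref{main}. We may assume that $c\leq4$.

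\begin{theorem}\label{gapthm}
	Let $(X,r)$ be a finite bijective non-degenerate solution and let $\Omega\subseteq X^n$ be an orbit with more than one
	element. The eigenvalues of $\Delta$ on $\Omega$ that are smaller than $cm/n^2$ are, with multiplicities, those of the
	adjacent transposition shuffle on $\WW$. Moreover:
	\begin{enumerate}
		\item if $\Omega$ has one colour, then $\gap(\Omega)\geq c/n$;
		\item if $\Omega$ has at least two colours, then $c/n^2\leq\gap(\Omega)\leq2-2\cos(\pi/n)$;
		\item if $\Omega$ has at least two colours and $m\geq\pi^2/c$, then \[\gap(\Omega)=2-2\cos(\pi/n).\]
	\end{enumerate}
	\begin{proof}
		The first statement follows from Theorem~\ref{main} and the decomposition $\ell^2(\Omega)=V\oplus V^\perp$. With one
		colour, $V$ consists of the constants and $m=n$, which gives (1).

		With at least two colours, the gap on $V$ is at least $2-2\cos(\pi/n)$ by Theorem~\ref{known}(1). This value is attained
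		by the non-zero eigenfunction
		\[w\mapsto\sum_{p:\,w_p=1}\cos\frac{\pi(p-1/2)}{n}.\]
		Since $4/n^2\leq2-2\cos(\pi/n)\leq\pi^2/n^2$, parts (2) and (3) follow.
	\end{proof}
\end{theorem}

\begin{theorem}\label{cutoff}
	Let $(X,r)$ be a finite bijective non-degenerate solution. On every orbit $\Omega\subseteq X^n$ one has
	$t_{\mathrm{mix}}(1/4)\leq C(n^2\log n+n^3/m)$, and $t_{\mathrm{mix}}(1/4)\leq Cn^2$ if there is only one colour.

	Along any sequence of orbits with at least two colours and with $m\log n/n\to\infty$, the walk has cutoff: for every
	$0<\varepsilon<1$,
	\[t_{\mathrm{mix}}(\varepsilon)=(1+o(1))\,\frac{n^2\log n}{2\pi^2}.\]
	\begin{proof}
		Let $\delta_\Omega(t)$ and $\delta_\WW(t)$ be the worst case total variation distances to equilibrium for the walk and for
		its colour word. A point mass has a density of norm $|\Omega|^{1/2}$. Its component in $V$ evolves as the density of the
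		colour word. By Theorem~\ref{main}, its component in $V^\perp$ decays in norm at rate at least $cm/n^2$. Hence
		\[\delta_\WW(t)\leq\delta_\Omega(t)\leq\delta_\WW(t)+|X|^{n/2}e^{-cmt/n^2}.\]
		The walk on $\WW$ is a quotient of the shuffle on $\Sym(n)$, and it is trivial if there is one colour. With
		Theorem~\ref{known}(2), this gives the upper bounds.

		Now let $m\log n/n\to\infty$, with at least two colours. The last term above tends to zero at all times of order
		$n^2\log n$. The positions of the rarest colour perform the walk on subsets of size $m\leq n/2$, and $\log m\sim\log n$.
		So $\delta_\WW$ lies between the corresponding distances for the two walks of Theorem~\ref{known}(2), and both have
		cutoff at $n^2\log n/(2\pi^2)$.
	\end{proof}
\end{theorem}

We state the case of the Hurwitz action separately.

\begin{corollary}\label{hurwitz}
	Let $H$ be a finite group and let $\Omega$ be the Hurwitz orbit of a generating tuple in $H^n$. Suppose that the entries lie
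	in at least two conjugacy classes, and that each class that occurs does so at least $m$ times. If $m$ is larger than a
	constant depending only on $H$, then $\gap(\Omega)=2-2\cos(\pi/n)$. If $m\log n/n\to\infty$, then the walk by Hurwitz moves
	has cutoff at time $n^2\log n/(2\pi^2)$.
	\begin{proof}
		For the rack $\varphi_x(y)=xyx^{-1}$ on $H$, the colours of $\Omega$ are the conjugacy classes of the entries.
	\end{proof}
\end{corollary}

The lower bound on the gap also passes to the linear braidings that come from finite groups.

\begin{corollary}
	Let $M=\bigoplus_{g\in H}M_g$ be a finite-dimensional complex Yetter--Drinfeld module over a finite group $H$, with braiding
	$b(u\otimes v)=gv\otimes u$ for $u\in M_g$. There exists $c'>0$ such that, for all $n$, every non-zero eigenvalue of
	$\sum_p(1-\frac12b_p-\frac12b_p^{-1})$ on $M^{\otimes n}$ is at least $c'/n^2$.
	\begin{proof}
		Let $X$ be a finite $H$-stable set of non-zero homogeneous vectors spanning $M$. It is a rack for $\varphi_u(v)=gv$, where
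		$u\in M_g$. The natural map $\mathbb C[X^n]\to M^{\otimes n}$ is surjective and $B_n$-equivariant. So every eigenvalue on
		$M^{\otimes n}$ is an eigenvalue of $\Delta$ on $X^n$, and Theorem~\ref{gapthm} applies.
	\end{proof}
\end{corollary}

The hypothesis on $m$ in Theorem~\ref{gapthm}(3) cannot simply be omitted.

\begin{example}
	Let $X=\Z/4\Z$ and $\varphi_x(y)=2x-y$. For $n=2$ the generator $\sigma_1$ permutes $(0,1)$, $(3,0)$, $(2,3)$, $(1,2)$
	cyclically. This orbit has the two colours $\{0,2\}$ and $\{1,3\}$. Its gap is $1$, whereas $2-2\cos(\pi/2)=2$.
\end{example}

With one colour there is no conserved density, and one might expect the gap to stay bounded away from zero. We finish by showing
that this fails already in the classical case of simple branched covers. In particular, the order $m/n^2$ in
Theorem~\ref{main} is optimal for $m=n$.

\begin{proposition}
	Fix $\nu\geq5$. For large even $n$, let $\Omega_n$ be the set of $n$-tuples of transpositions that generate $\Sym(\nu)$ and
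	have product $1$. Then $\gap(\Omega_n)$ lies between two positive multiples of $1/n$.
	\begin{proof}
		Let $X$ be the rack of transpositions. The set $\Omega_n$ is a single orbit \cite{Hur} with one colour, so the lower bound
		is Theorem~\ref{gapthm}(1). There is a constant even $n_0$ such that every word of even length can be completed by $n_0$
		letters to a generating word with product $1$. Hence $|\Omega_n|\geq|X|^{n-n_0}$, where $|X|\geq10$.

		As $\nu\geq5$, there is a sequence $x_1,\dotsc,x_e$ containing all transpositions in which consecutive terms are disjoint.
		Divide $[0,1]$ into equal intervals $I_1,\dotsc,I_{2e-1}$. In this proof norms refer to counting measure. Define a Lipschitz
		path $\xi$ of unit vectors in $\ell^2(X)$ as follows. On $I_{2a-1}$ put $\xi=\delta_{x_a}$. On $I_{2a}$ put
		\[\xi=\cos\alpha\,\delta_{x_a}+\sin\alpha\,\delta_{x_{a+1}},\]
		with $\alpha$ increasing linearly from $0$ to $\pi/2$. Let
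		\[f_0=\xi(1/n)\otimes\xi(2/n)\otimes\dotsb\otimes\xi(1),\]
		a unit vector in $\ell^2(X^n)$. The map $\sigma$ acts as the flip on commuting pairs, so it fixes every
		$\xi(t)\otimes\xi(t)$. Thus
		\[\|f_0\circ\sigma_p-f_0\|\leq2\,\|\xi((p+1)/n)-\xi(p/n)\|=O(1/n).\]
		It follows that the restriction $f$ of $f_0$ to $\Omega_n$ has $\langle f,\Delta f\rangle=O(1/n)$.

		Choose a word according to the product measure $f_0^2$. For large $n$ it contains all transpositions. Its product is
		$x_1^{N_1}\dotsm x_e^{N_e}$, where $N_a$ counts the letters $x_a$ coming from $I_{2a-2}\cup I_{2a-1}\cup I_{2a}$. The parities
		of the numbers of letters $x_a$ coming from $I_{2a}$, for $1\leq a<e$, are independent and asymptotically uniform. Since $n$ is
		even, all the $N_a$ are even with probability $2^{1-e}+o(1)$. Therefore $\|f\|^2\geq2^{1-e}+o(1)$.

		The support of $f$ has at most $2^n$ elements. So the projection of $f$ on the constants has squared norm at most
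		$2^n/|\Omega_n|=o(1)$. The Rayleigh quotient of the remaining part of $f$ is $O(1/n)$, as required.
	\end{proof}
\end{proposition}

Our results leave open the exact order of the gap for general orbits with one colour, and the question of cutoff when there is one
colour or some colour is rare.

\begin{problem}
	Determine the finite racks with a single $G$-orbit for which the gap on the orbits of generating words is bounded away from zero.
	Is the gap of order $1/n$ for all the others?
\end{problem}

\end{document}
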